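# Exact local integrals of motion and long-lived memory in the interacting Aubry–André chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous construction of time-averaged local operators for the XXZ chain in a golden-mean cosine field of strength $h$. For most phases, a chain of length $L$ has a complete set of exact, exponentially localized integrals of motion once $\ln h\gtrsim\sqrt L\,\ln L$, and the time-averaged spin then has squared norm at least $1-9/h$. In chains of arbitrary length, spins keep their memory up to times $\exp[c(\ln h)^3/(\ln\ln h)^2]$. For every phase, signals cannot cross a long enough segment before such times. The best previous bound we know of for this potential has an exponent below $3/2$ in place of $3$, and excludes an unspecified set of frequencies. The proof works beyond the scale at which classical resonances become unavoidable. It shows that these resonances are lifted by the second-order energy shifts, whose poles in the phase cannot cancel.

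---

An isolated interacting system usually forgets its local initial data. Many-body localization (MBL) is the proposed exception, in which local memory is stored in quasilocal integrals of motion (LIOMs) [1,2]. For random spin chains, LIOMs have been constructed under an assumption on level statistics [3,4], and unconditionally on resonance-free segments [5]. These arguments need an independent random field on each site. A quasiperiodic (QP) chain [6] has only one adjustable phase with which to avoid exponentially many resonances.

Singh, Ware, Vasseur and Gopalakrishnan [7] studied the QP chain by time-averaging a local spin, following Ref. [8]. Their exact diagonalization indicated that the norm of the averaged operator is of order one at strong modulation and drops abruptly near $h\approx4$–$4.5$. They attributed the drop to unidentified resonances in typical regions, and noted that their data also allow $h_c=\infty$. Later numerical work has examined finite-size drifts [9], long-range resonances [10] and slow particle transport [11] without settling the matter.

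Much less has been proved. Mastropietro established localization in the ground state [12]. At all energies, McDonough, Lemm and Lucas obtained nonperturbatively slow spreading under a nonresonance condition on the classical energies [13]. The closest work is by Sun [14], who treats the cosine field with an arbitrary weak nearest-neighbor coupling. Outside a small set of frequencies, Sun approximately diagonalizes a segment of order $(\ln h)^\mu$ sites and obtains a suppression factor $\exp[-c(\ln h)^{1+\mu}]$, for any $\mu<1/2$. An analogous perturbative argument for random fields reaches exponents below $2$ [15].

In the present work we prove the strong-field behavior seen in Ref. [7], for the same Hamiltonian and frequency, on chains of up to $c(\ln h/\ln\ln h)^2$ sites. We also raise the exponent of Ref. [14] for this Hamiltonian to $3-o(1)$. We do not prove MBL in the thermodynamic limit.

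***Model.***— We consider the open chain

$$
H=\sum_{x=1}^{L-1}\big(X_xX_{x+1}+Y_xY_{x+1}+VZ_xZ_{x+1}\big)+h\sum_{x=1}^{L}\cos(2\pi\alpha x+\phi)\,Z_x ,
\tag{1}
$$

with $\alpha=(\sqrt5-1)/2$ and $|V|\le V_0$. Any other quadratic irrational $\alpha$ works equally well. Reference [7] takes $V=1/2$. The magnetization $M=\sum_xZ_x$ is conserved. Positive constants $C,c,C_*$ depend only on $\alpha$ and $V_0$.

Let $\bar Z_x$ be the infinite-time average of $Z_x(t)$. As in Ref. [7], we study

$$\mathcal N=2^{-L}\,\mathrm{tr}\,\bar Z_x^2$$

and the fraction $f_2$ of this norm carried by fermion bilinears.

***Operator weights.***— A *string* is a tensor product of factors from $\{1,Z,\sigma^+,\sigma^-\}$, where $\sigma^\pm=(X\pm iY)/2$. Every operator has a unique expansion $O=\sum_PO_PP$ in strings. For a set of sites $\mathcal X$, define

$$
\|O\|_{\kappa,\mathcal X}=\sum_P|O_P|\,e^{\kappa\,\mathrm{diam}(\mathcal X\cup\,\mathrm{supp}P)},\qquad \|O\|_\kappa=\|O\|_{\kappa,\emptyset}.
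\tag{2}
$$

For $\kappa\ge0$ these dominate the operator norm $\|O\|$. A bound on $\|O\|_{\kappa,\{x\}}$ means that $O$ is localized at $x$, with localization length at most $1/\kappa$.

***Results.***— Our first result concerns infinite times.

**Theorem 1.** *Let $L\ge2$, $0<\gamma\le\frac12$, and*

$$
\ln h\ \ge\ C_*\sqrt L\,\ln(L/\gamma).
\tag{3}
$$

*Put $\kappa=\frac14\ln h$. There is a set $G$ of phases of measure at least $2\pi(1-\gamma)$, made of arcs each longer than $h^{-C\sqrt L}$, on which the following hold.*

*(a) $H$ is nondegenerate in each sector of $M$. There is a unitary $U$, commuting with $M$, such that $U^\dagger HU$ is diagonal and $\|U^\dagger HU\|_\kappa\le2hL$.*

*(b) For all $O$ and $\mathcal X$, both $\|UOU^\dagger-O\|_{\kappa,\mathcal X}$ and $\|U^\dagger OU-O\|_{\kappa,\mathcal X}$ are at most $h^{-1/2}\|O\|_{\kappa,\mathcal X}$.*

*(c) At every site,*

$$
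\|\bar Z_x-Z_x\|_{\kappa,\{x\}}\le3h^{-1/2},\qquad f_2\ \ge\ \mathcal N\ \ge\ 1-9/h .
\tag{4}
$$

Thus the operators $UZ_xU^\dagger$ are a complete set of commuting LIOMs, with localization length at most $4/\ln h$.

The subtracted norm of Ref. [7] is controlled as well. Let $p=O(1/L)$ be the squared norm of the projection of $Z_x$ onto the span of $M$ and $H$. Time averaging is an orthogonal projection that fixes this span, so

$$1-\mathcal N_{\rm sub}=(1-\mathcal N)/(1-p).$$

Taking $\gamma=1/L$, the phase averages of $\mathcal N$, $f_2$ and $\mathcal N_{\rm sub}$ all tend to one as $L\to\infty$ whenever

$$
h\ \ge\ \exp\big(2C_*\sqrt L\,\ln L\big).
\tag{5}
$$

This bounds the finite-size drift of any crossover defined by a fixed threshold on these quantities. At the fields in Eq. (5), the mean many-body level spacing can still be exponentially smaller than the hopping.

Our second result is uniform in the system size.

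**Theorem 2.** *For every sufficiently large $h$ there is a time*

$$
T\ \ge\ \exp\!\left[c\,\frac{(\ln h)^3}{(\ln\ln h)^2}\right]
\tag{6}
$$

*such that the following hold for chains of any length.*

*(a) Fix a site $x$. Outside a set of phases of measure at most $C(\ln\ln h/\ln h)^2$, there is a Hermitian $\tau_x$ with $\|\tau_x-Z_x\|\le h^{-1/2}$ and $\|[H,\tau_x]\|\le1/T$. Hence*

$$\|Z_x(t)-Z_x\|\le2h^{-1/2}+|t|/T .$$

*(b) Let $\phi$ be arbitrary. If $O_1$ and $O_2$ are supported on opposite sides of an interval of at least $\exp[C(\ln h)^2/\ln\ln h]$ sites, then*

$$\|[O_1(t),O_2]\|\le\|O_1\|\,\|O_2\|\,|t|/T .$$

Complete proofs are given in the Supplemental Material.

***Many-body resonances.***— We first explain why classical energies cannot give these results. Take $\ell$ consecutive sites and fix the two end spins. At least $2^{\ell-2}/\ell^2$ configurations $\sigma$ share the same magnetization and number of domain walls. Their sums $\sum_x\sigma_xe^{2\pi i\alpha x}$ lie in a square of side $2\ell$, so two of them differ by at most $C\ell^22^{-\ell/2}$.

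The classical energies of this pair agree to within $Ch\ell^22^{-\ell/2}$, *at every phase and every position*. Once $\ell\ge C\ln h$, this is smaller than the scale $1/h$ of the second-order shifts. Theorem 1 reaches ranges almost as large as $(\ln h)^2$, so it must use these shifts.

The second-order contribution to the energy difference of two configurations is proportional to

$$
g(\phi)=\sum_{x=1}^{L-1}\frac{r_x}{\sin[\phi+2\pi\alpha(x+\frac12)]},\qquad r_x\in\{0,\pm1,\pm2\}.
\tag{7}
$$

For distinct configurations of equal magnetization, some $r_x$ is nonzero. The poles of $g$ have integer residues and are at least $c/L$ apart. We show that the full energy difference therefore cannot be flat in $\phi$ beyond order $C\sqrt L$, even after the classical term and all higher corrections are added. This is enough to avoid every resonance by varying $\phi$ alone.

This nondegeneracy estimate is the new ingredient. Its proof adapts the peaked-polynomial method by which Borwein, Erdélyi and Kós bounded the multiplicity of zeros of polynomials with bounded coefficients [16]. The iteration with renormalized denominators follows the strategy of Refs. [3,5]. Excluding parameters by means of high derivatives is standard in KAM theory [17,18], and nonresonant segments were used as barriers in Refs. [5,14].

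***Discussion.***— We have shown that time-averaged spins in the golden-mean chain are tightly localized LIOMs, well beyond the length at which classical resonances appear at every phase. At strong field, an instability of typical regions, of the kind proposed in Refs. [7,11], cannot act on lengths below $c(\ln h/\ln\ln h)^2$. Nor can it relax a typical spin before the time (6).

Our results do not decide whether $h_c$ is finite, whether $\mathcal N$ jumps there, or what the critical exponent is. The constants are not optimized and give no information at $h\approx4$. The restriction on $L$ comes from allowing a single energy difference to have of order $\sqrt L$ nearly coincident zeros. Ruling out such clusters would extend the construction to longer chains.

---

# Supplemental Material

## I. CONVENTIONS

Put $\epsilon=1/h$, $\lambda=\ln h$, $w=L/\gamma\ge4$ and $v_x=\cos(2\pi\alpha x+\phi)$. Write

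$$H/h=H_0+\epsilon W,\qquad H_0=\sum_xv_xZ_x .$$

We allow $\phi\in\mathbb C/2\pi\mathbb Z$, with $|\mathrm{Im}\,\phi|\le1$. Let

$$m=\lceil C_1\sqrt L\,\rceil,\qquad n=3m,$$

where $C_1$ is fixed in Lemma 1. The constant $C_*$ is chosen last. By Eq. (3), for any prescribed $C$ we may therefore assume

$$
w^{Cn}\le h^{1/1000}.
\tag{S1}
$$

In particular, factors such as $L$, $w^C$ and $C^n$ can be absorbed into a small power of $h$.

We use two arithmetic facts. First, a quadratic irrational satisfies $\mathrm{dist}(j\alpha,\mathbb Z)\ge c/j$ for $j\ge1$. Second, $\omega=e^{2\pi i\alpha}=(-1)^{2\alpha}$ is transcendental. This follows from the Gelfond–Schneider theorem [19]: if $a\ne0,1$ is algebraic and $b$ is algebraic and irrational, then every value of $a^b$ is transcendental.

The product of two strings is a combination of strings supported in the union of their supports, with coefficients of total modulus at most one. Strings with disjoint supports commute. Hence

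$$
\|[A,O]\|_{\kappa,\mathcal X}\le2\|A\|_\kappa\|O\|_{\kappa,\mathcal X}.
\tag{S2}
$$

The *flip pattern* $s\in\{0,\pm1\}^L$ of a string has $s_x=\pm1$ at its factors $\sigma_x^\pm$, and $s_x=0$ elsewhere. An operator commuting with $M$ contains only patterns with $\sum_xs_x=0$. If $D$ is diagonal and $P$ has pattern $s\neq0$, then

$$
[D,P]=P\Delta_s,\qquad\Delta_s(\sigma)=D(s,\sigma)-D(-s,\sigma).
\tag{S3}
$$

Here $\sigma$ denotes the unflipped spins, and $(\pm s,\sigma)$ is the configuration equal to $\pm s$ on the flipped sites.

## II. THE FIRST THOUSAND ORDERS

For a nonzero pattern $s$ of diameter at most $1000$, the denominator (S3) of $H_0$ is

$$2\sum_xs_xv_x=2\Big|\sum_xs_x\omega^x\Big|\cos(\phi+\vartheta_s),\qquad\vartheta_s\in\mathbb R .$$

Up to translation there are finitely many such patterns. Since $\omega$ is transcendental, the amplitudes are at least $c$.

These denominators have at most $CL$ zeros in total. Choose $\rho_*=c/w\le1$ so that the points within $2\rho_*$ of these zeros have measure at most $\pi\gamma$. Let $G_0$ be the set of remaining real phases. On the complex $\rho_*$-neighborhood $\Omega_*$ of $G_0$, all these denominators have modulus at least $c/w$.

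Set $S(\zeta)=\sum_{j=1}^{1000}\zeta^jS_j$. The coefficient of $\zeta^j$ in $e^{\mathrm{ad}S(\zeta)}(H_0+\zeta W)$ is $[S_j,H_0]+B_j$, where $B_j$ is a fixed combination of nested commutators of $H_0,W,S_1,\dots,S_{j-1}$. Choose $S_j$ off-diagonal, with $[H_0,S_j]$ equal to the off-diagonal part of $B_j$.

By induction, $S_j$ and $B_j$ are analytic on $\Omega_*$, commute with $M$, contain only strings of diameter at most $j$, and have $\|\cdot\|_0\le w^C$. For real $\phi$, $S_j$ is anti-Hermitian.

For $|\zeta|\le\epsilon^{1/2}w^{-C}$ we have $\|S(\zeta)\|_{\lambda/2}\le1$. By (S2), the transformed Hamiltonian then has $\|\cdot\|_{\lambda/2}\le CL$. Cauchy's estimate in $\zeta$ gives, with $S=S(\epsilon)$,

$$
e^{S}(H/h)e^{-S}=D_0+F_0,\qquad\|F_0\|_{\lambda/2}\le\epsilon^{1001/2}w^C\le\epsilon^{500},
\tag{S4}
$$

where $D_0=H_0+\sum_{j=1}^{1000}\epsilon^j\,\mathrm{diag}B_j$. We also have

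$$\|D_0\|_{\lambda/2}\le L\cosh1+\epsilon^{1/2}w^C\le1.7L,\qquad\|S\|_{\lambda/4}\le\epsilon^{3/4}w^C .$$

The term $\mathrm{diag}B_2$ is the usual second-order energy. Exchanging two antiparallel neighbors has matrix element $2$ and denominator $2\sigma_x(v_x-v_{x+1})$. Therefore, on $\Omega_*$,

$$
D_0(\sigma)=\sum_x\sigma_xv_x+\epsilon V\sum_x\sigma_x\sigma_{x+1}+\epsilon^2\sum_{x=1}^{L-1}\frac{\sigma_x-\sigma_{x+1}}{v_x-v_{x+1}}+O(\epsilon^3w^C).
\tag{S5}
$$

Now let $\sigma\ne\sigma'$ have equal magnetization. Since $v_x-v_{x+1}=2\sin(\pi\alpha)\sin[\phi+2\pi\alpha(x+\frac12)]$,

$$
D_0(\sigma)-D_0(\sigma')=a(\phi)+\frac{\epsilon^2g(\phi)}{\sin\pi\alpha}+O(\epsilon^3w^C).
\tag{S6}
$$

Here $a$ is a linear combination of $1,\cos\phi,\sin\phi$, and $g$ is given by Eq. (7) with

$$2r_x=(\sigma_x-\sigma'_x)-(\sigma_{x+1}-\sigma'_{x+1}).$$

If every $r_x$ vanished, $\sigma-\sigma'$ would be constant, and hence zero because the magnetizations agree. So some $r_x$ is nonzero.

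## III. NONDEGENERACY OF THE ENERGY DIFFERENCES

Fix $\phi_0\in G_0$ and write $[f]_j=f^{(j)}(\phi_0)/j!$.

**Lemma 1.** *Let $f=a+\epsilon^2g/\sin\pi\alpha+b$, with $a$ and $g$ as in (S6). Suppose $|[b]_j|\le\epsilon^{5/2}$ for $1\le j\le n$. Then $|[f]_j|\ge\epsilon^{5/2}$ for some $1\le j\le n$.*

*Proof.* The poles $y$ of $g$ are real and simple, with residues $r(y)\in\{\pm1,\pm2\}$. They lie among the points $-2\pi\alpha(x+\frac12)+\pi\mathbb Z$, so distinct poles are at least $c/L$ apart. The partial fraction expansion of $1/\sin$ gives

$$
[g]_j=-\sum_y\frac{r(y)}{(y-\phi_0)^{j+1}},\qquad j\ge1 .
\tag{S7}
$$

Let $y_0$ be a pole nearest to $\phi_0$, and put $d=|y_0-\phi_0|$. Then $0<d\le\pi/2$.

Suppose the conclusion fails. With $\tilde a=\epsilon^{-2}a\sin\pi\alpha$, we then have

$$|[\tilde a]_j+[g]_j|\le2\epsilon^{1/2},\qquad1\le j\le n .$$

The first two derivatives of $g$ at $\phi_0$ are at most $CL/d^3$. Since $\tilde a'''=-\tilde a'$, every derivative of $\tilde a$ of positive order is at most $4\epsilon^{1/2}+CL/d^3$ there. Consequently

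$$
|[g]_j|\le6\epsilon^{1/2}+\frac{CL}{d^3\,m!},\qquad m\le j\le n .
\tag{S8}
$$

We now isolate the pole $y_0$. Define

$$
\Phi(\cos\vartheta)=\left(\frac{\sin(m\vartheta/2)}{m\sin(\vartheta/2)}\right)^4,\qquad Q(u)=u^{m+1}\Phi(u)=\sum_{j=m}^{3m-2}Q_ju^{j+1}.
$$

The function $\Phi$ is the square of a normalized Fejér kernel, and is a polynomial of degree $2m-2$. It satisfies $\Phi(1)=1$ and

$$0\le\Phi(u)\le\min\Big\{1,\frac4{m^4(1-u)^2}\Big\}\quad\text{on }[-1,1].$$

A polynomial of degree $N$ bounded by one on $[-1,1]$ is bounded by $(1+\sqrt2)^N$ on the unit circle. Hence $\sum_j|Q_j|\le C^m$.

Put $u_y=(y_0-\phi_0)/(y-\phi_0)\in[-1,1]$. By (S7),

$$
\sum_yr(y)\,Q(u_y)=-\sum_jQ_j\,(y_0-\phi_0)^{j+1}[g]_j .
\tag{S9}
$$

By (S8), and because $j+1\ge3$, the right side has modulus at most $C^m(\epsilon^{1/2}+L/m!)$.

On the left, the term $y=y_0$ has modulus at least one. For $y\ne y_0$ we have $u_y/(1-u_y)=(y_0-\phi_0)/(y-y_0)$, so

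$$|Q(u_y)|\le\frac{4d^2}{m^4(y-y_0)^2}.$$

By the separation of the poles, these terms contribute at most $CL^2/m^4$ in total.

Choose $C_1\ge2$ so large that $CL^2/m^4\le\frac12$ and $C^mL/m!\le\frac18$. This is possible because $L\le m^2/C_1^2$. By (S1), also $C^m\epsilon^{1/2}\le\frac18$. Equation (S9) now gives $\frac12\le\frac14$, a contradiction. ∎

## IV. LOWER BOUNDS AWAY FROM A FEW POINTS

The next lemma is an elementary form of Cartan's estimate.

**Lemma 2.** *Let $0<\rho\le\epsilon^{5/n}$, $\delta=\rho^{5/4}$ and $\theta=\rho^{1/8}$. Suppose $f$ is analytic with $|f|\le4L$ on $|\phi-\phi_0|<\rho$, and $|[f]_j|\ge\epsilon^{5/2}$ for some $1\le j\le n$. Then there are at most $16n$ exceptional points such that*

$$|f(\phi)|\ge\rho^{4n}$$

*whenever $|\phi-\phi_0|\le2\delta$ and $\phi$ is at distance at least $\theta\delta/2$ from all of them.*

*Proof.* Let $\Pi(u)=\beta\prod_i(u-u_i)$ be the Taylor polynomial of $f$ through order $16n$, in the variable $u=(\phi-\phi_0)/\delta$. The exceptional points are $\phi_0+\delta u_i$.

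If $|u|\le2$ and $|u-u_i|\ge\theta/2$, then $|u-u_i|\ge\frac\theta{10}(1+|u_i|)$. This is checked separately for $|u_i|\le4$ and $|u_i|>4$. The number $|\beta|\prod_i(1+|u_i|)$ bounds every coefficient of $\Pi$, so it is at least $\epsilon^{5/2}\delta^n$. Using $\epsilon^{5/2}\ge\rho^{n/2}$,

$$|\Pi(u)|\ge(\theta/10)^{16n}\epsilon^{5/2}\delta^n\ge10^{-16n}\rho^{15n/4}.$$

By (S1), $2\rho^{1/4}\le\frac12$. Cauchy's estimate then gives

$$|f-\Pi|\le8L\,(2\rho^{1/4})^{16n}=8L\,2^{16n}\rho^{4n}.$$

Finally, $10^{-16n}\rho^{-n/4}\ge10^{-16n}h^{5/4}\ge1+8L\,2^{16n}$ by (S1). ∎

## V. LOCALITY OF THE INVERSE DENOMINATORS

Let $J=\lceil\log_{3/2}L\rceil$. For $k\ge0$ define

$$
\begin{gathered}
q_k=500\,(3/2)^k,\qquad\ell_k=4Jq_k,\qquad\kappa_k=\frac\lambda2-\frac{\lambda\min(k,J)}{4J},\\
\rho_k=\epsilon^{q_k/(100n)},\qquad\eta_k=\rho_k^{4n}=\epsilon^{q_k/25}.
\end{gathered}
\tag{S10}
$$

Then $\lambda/4\le\kappa_k\le\lambda/2$ and $e^{\ell_k}\le w^{Cq_k}$. Also $\ell_k\ge L$ for $k\ge J$.

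In this section we fix $k$ and omit it. Put $\mu=\lceil q\lambda/(10\kappa)\rceil\le q$. For a nonzero pattern $s$ of diameter at most $\ell$, let $I$ be the smallest interval containing the flipped sites. Let $I^+\subset\mathbb Z$ be $I$ extended by $\mu$ sites on each side, so that $|I^+|\le4\ell$. Call a configuration *reduced* if it equals $+1$ outside $I^+$.

**Lemma 3.** *Let $D$ be diagonal with $\|D\|_\kappa\le2L$.*

*(i) If $|\Delta_s|\ge\eta$ on reduced configurations, then $|\Delta_s|\ge\eta/2$ on all configurations.*

*(ii) If $|\Delta_s|\ge\eta/2$ on all configurations, then every string $P$ with pattern $s$ satisfies $\|P\Delta_s^{-1}\|_\kappa\le\epsilon^{-q/3}\|P\|_\kappa$.*

*Proof.* Write $D=\sum_BD_BZ_B$, where $Z_B=\prod_{x\in B}Z_x$. Define

$$\mathrm{ext}(B)=\mathrm{diam}(B\cup I^+)-\mathrm{diam}\,I^+ .$$

This is subadditive under unions. Hence $\|\sum_Bc_BZ_B\|_+=\sum_B|c_B|e^{\kappa\,\mathrm{ext}(B)}$ is a submultiplicative norm on functions of the unflipped spins, and it dominates the supremum norm.

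Only sets $B$ meeting $I$ contribute to $\Delta_s$, each with a coefficient of modulus at most $2|D_B|$. Split $\Delta_s=\Delta'+\Delta''$, where $\Delta'$ collects the sets $B\subset I^+$. Every set contributing to $\Delta''$ has $\mathrm{ext}(B)\le\mathrm{diam}B-\mu$. Therefore

$$
\|\Delta''\|_+\le4Le^{-\kappa\mu}\le4L\epsilon^{q/10}\le\eta/4 .
$$

Since $\Delta'$ depends only on spins in $I^+$, this proves (i).

Under the hypothesis of (ii), $|\Delta'|\ge\eta/4$. The function $1/\Delta'$ has at most $2^{4\ell}$ coefficients, each at most $4/\eta$. By (S1), $\|1/\Delta'\|_+\le\epsilon^{-q/20}$. It follows that $\|1/\Delta'\|_+\|\Delta''\|_+\le\frac12$, and the Neumann series gives

$$\|1/\Delta_s\|_+\le2\epsilon^{-q/20}.$$

The string $PZ_B$ has diameter at most $\mathrm{diam}P+2\mu+\mathrm{ext}(B)$, and $e^{2\kappa\mu}\le\epsilon^{-q/5-1}$. Thus

$$\|P\Delta_s^{-1}\|_\kappa\le2\epsilon^{-q/4-1}\|P\|_\kappa\le\epsilon^{-q/3}\|P\|_\kappa.\qquad∎$$

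## VI. PROOF OF THEOREM 1

We construct decreasing sets $G_k$ of real phases and complex domains $\Omega_k$. For $k\le J+1$, $\Omega_k$ is the $\rho_k$-neighborhood of $G_k$. For $k>J+1$, we keep $G_k=G_{J+1}$ and $\Omega_k=\Omega_{J+1}$.

The induction hypothesis is that, on $\Omega_k$, the operator $H/h$ has been conjugated to $D_k+F_k$, with

$$
D_k=D_0+\sum_{j<k}\mathrm{diag}F_j,\qquad\|F_k\|_{\kappa_k}\le\epsilon^{q_k}.
\tag{S11}
$$

All these operators are analytic, commute with $M$, and are Hermitian for real $\phi$. Equation (S11) implies $\|D_k\|_{\kappa_k}\le2L$. The hypothesis holds at $k=0$ by (S4), since $\rho_0\le\rho_*$ by (S1).

### A. Removing resonant phases

Let $k\le J$. Consider the functions $f=\Delta_s(\sigma)$ formed from $D_k$, where $s\ne0$ has zero sum and diameter at most $\ell_k$, and $\sigma$ is reduced. Their number is at most

$$L\,3^{\ell_k+1}2^{4\ell_k}\le w^{Cq_k}.$$

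Each is the energy difference of two distinct configurations with equal magnetization, and is bounded by $4L$ on $\Omega_k$.

Fix $\phi_0\in G_k$. By (S6) and (S11), $f$ has the form required in Lemma 1. The remainder $b$ consists of the error term in (S6) and the contributions of $\mathrm{diag}F_i$ for $i<k$. These are analytic on discs of radii $\rho_*$ and $\rho_i$, respectively. For $1\le j\le n$, Cauchy's estimate and (S1) give

$$
|[b]_j|\le\epsilon^3w^C\rho_*^{-n}+2\sum_{i<k}\epsilon^{q_i}\rho_i^{-n}\le\epsilon^{2.9}+2\sum_{i\ge0}\epsilon^{0.99q_i}\le\epsilon^{5/2}.
$$

Lemma 1 therefore applies, and so does Lemma 2 with $\rho=\rho_k$.

With $\delta$ and $\theta$ as in Lemma 2, choose a maximal $\delta$-separated set of centers $\phi_0$ in $G_k$. There are at most $2\pi/\delta$ centers, and every point of $G_k$ lies within $\delta$ of one. Obtain $G_{k+1}$ by deleting all phases within $\theta\delta$ of an exceptional point of any $f$ at any center. The deleted measure is at most

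$$
\frac{2\pi}{\delta}\cdot w^{Cq_k}\cdot16n\cdot2\theta\delta=64\pi n\,w^{Cq_k}\epsilon^{q_k/(800n)}\le\pi\gamma\,2^{-k-1}.
\tag{S12}
$$

The last step uses (S1), which makes $\epsilon^{1/(800n)}$ smaller than any prescribed power of $1/w$.

We have $\rho_{k+1}=\rho_k^{3/2}\le\theta\delta/2$. Every point of $\Omega_{k+1}$ is thus within $2\delta$ of a center, and at least $\theta\delta/2$ from its exceptional points. Lemmas 2 and 3(i) give

$$
|\Delta_s|\ge\eta_k/2\quad\text{on }\Omega_{k+1},
\tag{S13}
$$

for all configurations and all nonzero zero-sum patterns of diameter at most $\ell_k$.

At $k=J$, Eq. (S13) covers every pair of distinct configurations with equal magnetization. For $k>J$ we have $\|D_k-D_J\|\le2\epsilon^{q_J}$, so every such gap of $D_k$ is at least

$$
\eta_J/2-4\epsilon^{q_J}\ge\eta_J/4\ge\eta_k/2 .
\tag{S14}
$$

Thus (S13) continues to hold without further deletions.

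### B. The rotation

Write $F_k=\mathrm{diag}F_k+F^\le+F^>$, where $F^\le$ contains the off-diagonal strings of diameter at most $\ell_k$. On $\Omega_{k+1}$ set

$$A_k=\sum_P(F^\le)_P\,P\,\Delta_{s(P)}^{-1}.$$

By (S3), $[D_k,A_k]=F^\le$. The generator $A_k$ is analytic, commutes with $M$, and is anti-Hermitian for real $\phi$. By (S13) and Lemma 3(ii), $\|A_k\|_{\kappa_k}\le\epsilon^{2q_k/3}$.

Expanding the conjugation gives $e^{A_k}(D_k+F_k)e^{-A_k}=D_{k+1}+F_{k+1}$, with

$$
F_{k+1}=F^>+\sum_{j\ge1}(\mathrm{ad}A_k)^j\left(\frac{F_k}{j!}-\frac{F^\le}{(j+1)!}\right).
$$

By (S2), the series has $\|\cdot\|_{\kappa_k}\le8\epsilon^{5q_k/3}$. For $k<J$,

$$\|F^>\|_{\kappa_{k+1}}\le e^{-\lambda\ell_k/(4J)}\epsilon^{q_k}=\epsilon^{2q_k},$$

while $F^>=0$ for $k\ge J$. Hence $\|F_{k+1}\|_{\kappa_{k+1}}\le\epsilon^{3q_k/2}=\epsilon^{q_{k+1}}$, which closes the induction.

### C. The limit

Let $G$ be the set of real points of $\Omega_{J+1}$. By Sec. II and (S12), its complement has measure at most $2\pi\gamma$. Its arcs have length at least $2\rho_{J+1}$, which exceeds $h^{-C\sqrt L}$ because $q_{J+1}\le CL$ and $n\ge\sqrt L$.

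For $\phi\in G$ define

$$U^\dagger=\lim_{k\to\infty}e^{A_k}\cdots e^{A_0}e^S .$$

Then $U^\dagger HU=hD_\infty$, where $D_\infty=\lim_kD_k$. By (S14), $D_\infty$ is nondegenerate in each sector. This proves (a).

The generators satisfy $\|S\|_{\lambda/4}+\sum_k\|A_k\|_{\lambda/4}\le\epsilon^{2/3}$. By (S2), conjugation in either direction changes $O$ by at most $(e^{2\epsilon^{2/3}}-1)\|O\|_{\lambda/4,\mathcal X}$. This proves (b).

For (c), write $U^\dagger Z_xU=Z_x+E$, with $\|E\|_{\lambda/4,\{x\}}\le h^{-1/2}$. This operator commutes with $M$. By (a), its time average under $D_\infty$ is its diagonal part, so

$$\bar Z_x=U(Z_x+\mathrm{diag}E)\,U^\dagger .$$

A second application of (b) gives the first bound in Eq. (4). Since time averaging is an orthogonal projection,

$$1-\mathcal N=2^{-L}\mathrm{tr}(Z_x-\bar Z_x)^2\le9/h .$$

The coefficient of the fermion bilinear $Z_x$ in $\bar Z_x$ is $2^{-L}\mathrm{tr}(Z_x\bar Z_x)=\mathcal N$. Therefore $f_2\ge\mathcal N^2/\mathcal N=\mathcal N$. ∎

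## VII. PROOF OF THEOREM 2

Here $L$ denotes the length of a window inside the chain. Let $L=2R+1$ be the largest odd integer with $\lambda\ge2C_*\sqrt L\ln L$, and put $\gamma=1/L$. Then $L$ is of order $(\lambda/\ln\lambda)^2$, so $T=h^{R/10}$ satisfies Eq. (6).

Let $\Lambda$ be the part of the chain within distance $R$ of $x$. Theorem 1 applies to the Hamiltonian $H_\Lambda$ of this window, with a translated phase, outside a set of measure $2\pi/L$. Call such a window *good*, and let $U$ be its unitary.

**(a)** Set $\tau_x=UZ_xU^\dagger$. It commutes with $H_\Lambda$ and with all terms outside $\Lambda$. Only the two bonds joining $\Lambda$ to the rest of the chain remain, and each has norm at most $2+V_0$.

By Theorem 1(b), the strings of $\tau_x$ that reach the sites $x\pm R$ have coefficients of total modulus at most $h^{-1/2-R/4}$. Hence

$$\|[H,\tau_x]\|\le4(2+V_0)\,h^{-1/2-R/4}\le1/T .$$

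The bound on $Z_x(t)$ follows by integrating in time.

**(b)** The set $G$ contains an arc of length $h^{-C\sqrt L}$. For a quadratic irrational, any $N$ consecutive points of a rotation orbit are $C/N$-dense. Thus, for every $\phi$, any interval of $\exp(C\lambda^2/\ln\lambda)$ sites contains a good window of full length. Choose such a window, centered at $x$, between $O_1$ and $O_2$. Its unitary $U$ commutes with both observables.

The operator $U^\dagger HU$ consists of the exterior terms, the diagonal operator $U^\dagger H_\Lambda U$, and the two conjugated boundary bonds. Delete the diagonal strings of diameter at least $R/2$. From each conjugated bond, delete the strings that reach a distance $R/2$ or more from the corresponding end site of $\Lambda$. By Theorem 1(a,b), the deleted terms have total norm at most $3hL\,h^{-R/8}\le1/(4T)$.

Split the remaining Hamiltonian as $H_1+H_2$. Here $H_1$ contains the left exterior, the left bond, and the diagonal strings that meet a site to the left of $x$. Its support lies to the left of $x+R/2$, and its off-diagonal terms lie to the left of $x$. The support of $H_2$ lies at or to the right of $x$, and its off-diagonal terms lie to the right of $x+R/2$. Hence $[H_1,H_2]=0$.

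Under $H_1+H_2$, the operator $O_1$ therefore evolves with $H_1$ alone, and commutes with $O_2$ at all times. By Duhamel's formula, restoring the deleted terms changes this commutator by at most $\|O_1\|\,\|O_2\|\,|t|/T$. ∎
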